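\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
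\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfq}{\mathsf{q}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\image}{im}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\DL}{DL}

\title{Jet Bundles and the Existence of Higher-Order Inflection Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rational normal curves are the only nonsingular projective curves without inflection points. We prove an existence theorem for inflection points in every dimension. Let $V$ be a space of sections of a line bundle $L$ on a complex projective manifold $X$ of dimension $m$, and let $k\ge3$. If $(kK_X+(m+1)L)^m\neq0$, then each degeneracy locus of the $k$th jet map of $V$ is nonempty as soon as its expected dimension is nonnegative. This is the conclusion of the Fulton--Lazarsfeld existence theorem, with no positivity assumption on the jet bundle. The proof uses powers of the Atiyah class.

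We deduce that, for $k\ge 3$, a nonsingular $m$-fold in $\P^n$ with $|n+1-\binom{m+k}{k}|<m$ has an inflection point of order $k$, unless it is the $k$th Veronese variety or one of its projections. The range is optimal for every $X$, and its midpoint is a theorem of Fulton, Kleiman, Piene and Tai. For every $k\ge2$ we determine the smallest projective space in which a given manifold has a $k$-regular embedding, and we show that the osculating varieties of $k$-regular embeddings are never defective.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Motivation and Background}
An inflection point of a projective variety is a point where an osculating space is smaller than a count of derivatives allows. On a curve such points are the zeros of a Wronskian. Computing its degree shows that they exist on every nonsingular curve other than a rational normal one. The flexes of plane curves and the Weierstrass points of canonical curves arise in this way.

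Pohl \cite{Poh62} and Feldman \cite{Fel65} extended the notion to manifolds of any dimension and studied when a map without inflection points exists. Ogawa \cite{Oga73} introduced the corresponding Weierstrass loci of a compact complex manifold. The same question underlies the higher-order polar classes of Piene \cite{Pie22} and the higher-order distance degrees of Di Rocco, Rose and Sodomaco \cite{DRRS25}. The Chern class formulas of \cite[\S6]{DRRS25}, for instance, require osculating spaces of full dimension at every point. One would like to know in which projective spaces this can happen, and when inflection is unavoidable.

In dimension at least two the jet matrix is rarely square, so a single Wronskian no longer decides the matter. We show that its \emph{class} still does: if the appropriate power of this divisor class is nonzero, then inflection points exist whenever a dimension count predicts them.

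\subsection*{Geometric Setup and State of the Art}
Let $X$ be a nonsingular irreducible complex projective variety of dimension $m\ge1$, let $L$ be a line bundle on $X$, and let $V\subseteq H^0(X,L)$ have dimension $n+1$. Taylor expansion up to order $k$ gives the jet map
\[
j_k\colon V\otimes\OO_X\longrightarrow\PP^k(L)\,,\qquad N\coloneqq\rank\PP^k(L)=\binom{m+k}{k}\,.
\]
If $V$ defines a morphism $f\colon X\to\P^n$, then $\T_p^k(f)=\P(\image j_{k,p})\subseteq\P^n$ is the $k$th osculating space at $p$. For $0\le r<\min\{n+1,N\}$ we consider the \emph{inflection locus} and its \emph{expected codimension}
\begin{equation}\label{eq:locus}
\Phi_{k,r}(V)\coloneqq\{p\in X\mid\rank j_{k,p}\le r\}\,,\qquad d\coloneqq(n+1-r)(N-r)\,.
\end{equation}
We call $p$ an \emph{inflection point of order $k$} if $\rank j_{k,p}<\min\{n+1,N\}$. The comparison is with the largest possible rank, so every point of $X$ may be an inflection point. The morphism $f$ is \emph{$k$-uninflected} if there is no such point, and \emph{$k$-regular} if $j_k$ is surjective. Finally, we set
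\begin{equation}\label{eq:Delta}
\Delta_k\coloneqq kK_X+(m+1)L\,,\qquad\text{so that}\qquad c_1(\PP^k(L))=\tfrac{N}{m+1}\,\Delta_k\,.
\end{equation}

There are two standard ways to prove that a degeneracy locus is nonempty. The theorem of Fulton and Lazarsfeld \cite{FL81} applies if $\PP^k(L)$ is ample. This holds when $L$ is very positive compared to $k$, but it can fail even for $k$-regular embeddings. Alternatively, one may try to show that the Thom--Porteous class is nonzero. This class involves $L$ and all Chern classes of $X$ up to degree $d$, and its sign is hard to control.

The known results concern special ambient dimensions or special varieties. Fulton, Kleiman, Piene and Tai \cite{FKPT85} proved that the Veronese embedding $\nu_m^k$ is the only $k$-uninflected embedding with $n+1=N$; see also \cite{Som78,DRS01} on trivial and projectively trivial jet bundles. Inflection points were studied for scrolls in \cite{BPT92,LMP08}, for toric varieties in \cite{Per00}, and under further hypotheses in \cite{BF04}. Di Rocco, Jabbusch and Lundman \cite{DRJL17} showed that $\Delta_k$ is ample for every $k$-regular embedding other than $\nu_m^k$, so that the $k$th Gauss map is finite. We know of no earlier existence theorem for $d\ge2$ that covers arbitrary linear systems in arbitrary dimension.

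\subsection*{Main Results}
Our first result, proved in Section~\ref{proof1}, is such a theorem.

\begin{theorem}\label{thm:existence}
Let $X,L,V,r,d$ be as above. Assume that $k\ge3$, or that $k=2$ and $r=N-1$. Then $\Phi_{k,r}(V)$ meets every irreducible closed subvariety $Y\subseteq X$ of dimension $s\ge d$ with $\Delta_k^s\cdot Y\neq0$. In particular,
\[
d\le m\quad\text{and}\quad(kK_X+(m+1)L)^m\neq0\qquad\Longrightarrow\qquad\Phi_{k,r}(V)\neq\emptyset\,.
\]
For $k=2$ and arbitrary $r$, the first assertion holds with $s\ge3d-2$ in place of $s\ge d$.
\end{theorem}

The line bundle $L$ need not be ample, and $V$ may have base points. If $K_X$ is nef and $L$ is ample, then the condition on $\Delta_k$ holds for every $Y$. For example, on such a variety every linear subsystem of $|L|$ of dimension at least $\binom{m+k}{k}-m$, with $k\ge3$, has a member with a point of multiplicity at least $k+1$; see Corollary~\ref{cor:multiple}.

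For embeddings, Mori theory removes the condition on $\Delta_k$. In Section~\ref{proof2} we obtain the following classification.

\begin{theorem}\label{thm:classification}
Let $f\colon X\hookrightarrow\P^n$ be a nondegenerate closed embedding with
\begin{equation}\label{eq:range}
\left|\,n+1-\binom{m+k}{k}\right|<m\,.
\end{equation}
Assume that $k\ge3$, or that $k=2$ and $n+1\ge N$. Then $f$ is $k$-uninflected if and only if it is the Veronese embedding $\nu_m^k$ or an isomorphic linear projection of it.
\end{theorem}

If $n\ge2m+1$ lies outside the range \eqref{eq:range}, then \emph{every} $X$ has a $k$-uninflected embedding in $\P^n$; see Example~\ref{ex:generic}. Hence, for $k\ge2$ and $X\not\cong\P^m$, the smallest $n$ for which $X$ has a $k$-regular embedding in $\P^n$ is exactly $\binom{m+k}{k}+m-1$. For $k=1$ the analogous question leads to varieties of small codimension, whose classification is open.

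The third result, proved in Section~\ref{proof3}, describes how the osculating spaces of a regular embedding move. Let $\gamma_k\colon X\to\G$ be the $k$th Gauss map, which sends $p$ to the point $\T^k_p(f)$ of the Grassmannian of $(N-1)$-planes in $\P^n$.

\begin{theorem}\label{thm:regular}
Let $k\ge2$, and let $f\colon X\hookrightarrow\P^n$ be a nondegenerate $k$-regular embedding other than $\nu_m^k$. Let $Y\subseteq X$ be an irreducible closed subvariety of dimension $s$.
\begin{enumerate}
\item The variety $\bigcup_{p\in Y}\T_p^k(f)$ has dimension $N-1+s$.
\item If $k\ge3$, then $\gamma_k(Y)$ meets every Schubert variety of codimension at most $s$ in $\G$. Consequently, every Schur polynomial of degree $s$ in the Chern classes of $\PP^k(L)$ is positive on $Y$.
\end{enumerate}
\end{theorem}

By part (1), a linear space $M$ that contains $\T^k_p(f)$ for all $p\in Y$ satisfies $\dim Y\le\dim M-(N-1)$. This is a higher-order form of Zak's theorem on tangencies \cite{Zak93}. By part (2), $\PP^k(L)$ satisfies the strict inequalities that \cite{FL83} establishes for ample bundles.

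The proofs rest on one observation. Every $k$-jet of a global section extends to a $(k+1)$-jet, so the extension class of $\PP^{k+1}(L)\to\PP^k(L)$ factors through the cone of $j_k$. Section~\ref{sec:jets} expresses the leading part of this class by a twisted Atiyah class $\sfq_k$, whose trace is a multiple of $\Delta_k$. Section~\ref{sec:loci} shows that a Schur functor of degree $d$ kills the extension class away from $\Phi_{k,r}(V)$. In Section~\ref{sec:tensors} we prove that, for $k\ge3$, any such identity forces $\sfq_k^{\,d}=0$. Sections~\ref{sec:embeddings} and~\ref{sec:regular} contain the applications. Deriving the vanishing of characteristic classes from a constraint on the Atiyah class \cite{Ati57} is in the spirit of Bott's theorem on foliations \cite{Bot70} and of the work of Kobayashi and Ochiai on projective connections \cite{KO80}.

Our results are incomplete for $k=2$ and $r<N-1$. There we do not know whether $3d-2$ can be replaced by $d$. The classification in Theorem~\ref{thm:classification} is false for $k=2$ and $n+1<N$; see Example~\ref{ex:flag}.

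\subsection*{Illustrative Example}
Let $m=2$ and $k=3$, so that $N=10$ and $\Delta_3=3(K_X+L)$. Every surface has $3$-uninflected embeddings in $\P^7$ and in $\P^{11}$. By Theorem~\ref{thm:classification}, the only ones in $\P^8$, $\P^9$ or $\P^{10}$ are the cubic Veronese surface and its projections.

Take $n=8$. The embedding is $3$-uninflected when no hyperplane section has a point of multiplicity at least four. In that case $\coker j_3$ is a line bundle, and the Whitney formula yields the single equation
\[
c_2(\PP^3(L))=5\left(\Delta_3^2+3c_2(X)-K_X^2\right)=0\,.
\]
The extension class of $\PP^4(L)\to\PP^3(L)$ factors through the same line bundle, so its second exterior power vanishes. Since
\[
\textstyle\bigwedge^2\Sym^3\Omega_X=(\Sym^4\Omega_X\otimes K_X)\oplus K_X^{\otimes3}
\]
is reducible, this says more than the vanishing of one Chern number. We shall see that it forces $\Delta_3^2=0$ on its own.

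The remaining candidates contain rational curves of small degree. One of them is $\P^1\times\P^1\subseteq\P^8$, embedded by $\OO(2,2)$, for which $\Delta_3=0$. Here the curves themselves produce the inflection: the two conics through a point, each counted twice, form a hyperplane section with a quadruple point.

\section{Jet bundles and their extension classes}\label{sec:jets}

{\bf Notation.} We write $\Omega=\Omega_X$. Let $\II$ be the ideal of the diagonal in $X\times X$. Sheaves supported on the diagonal are regarded as $\OO_X$-modules through the first projection. Thus $\PP^k(L)=\mathrm{pr}_2^*L/\II^{k+1}\mathrm{pr}_2^*L$. With $\GG_k\coloneqq\Sym^k\Omega\otimes L$, there are exact sequences
\begin{equation}\label{eq:jet}
0\to\GG_{k+1}\to\PP^{k+1}(L)\to\PP^k(L)\to0\,.
\end{equation}
We denote the class of \eqref{eq:jet} by $\varepsilon_k\in\Ext^1(\PP^k(L),\GG_{k+1})$.

The \emph{Atiyah class} $\at(E)$ of a vector bundle $E$ is the class of $0\to\Omega\otimes E\to\PP^1(E)\to E\to0$. Its trace is $\at(\det E)$. For a line bundle, $\at(E)\in H^1(X,\Omega)$ is the first Chern class up to a universal nonzero constant \cite{Ati57}.

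Let $U=\C^m$. Through the frame bundle of $\Omega$, every $\mathrm{GL}(U)$-module defines a vector bundle on $X$, with $U$ corresponding to $\Omega$, and every equivariant linear map defines a bundle map. We need the module
\[
A\coloneqq\Hom(U,\Sym^2U)\,,
\]
whose bundle we call $\cA$. An element $q\in A$ extends uniquely to a derivation of $\Sym U$. We write $\rho_k(q)\colon\Sym^kU\to\Sym^{k+1}U$ for its part of degree $k$. Define equivariant maps
\[
\iota\colon U\to A\,,\quad\iota(\theta)(u)=\theta u\,,\qquad\qquad\dv\colon A\to U\,,\quad\dv q=\sum_{i=1}^m\frac{\partial\,q(u_i)}{\partial u_i}\,,
\]
where $u_1,\dots,u_m$ is any basis of $U$. Then
\begin{equation}\label{eq:euler}
\rho_k(\iota(\theta))F=k\,\theta F\,,\qquad\dv\iota(\theta)=(m+1)\theta\,.
\end{equation}

\begin{definition}
Let $\sfa\in H^1(X,\cA)$ be the class of $0\to\Sym^2\Omega\to\II/\II^3\to\Omega\to0$. For $k\ge1$, the \emph{$k$th twisted Atiyah class} of $(X,L)$ is
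\[
\sfq_k\coloneqq\sfa+\tfrac1k\,\iota(\at(L))\in H^1(X,\cA)\,.
\]
\end{definition}

\begin{lemma}\label{lem:atiyah}
The following holds.
\begin{enumerate}
\item The restriction of $\varepsilon_k$ to $\GG_k\subseteq\PP^k(L)$ equals $\rho_k(\sfq_k)\in\Ext^1(\GG_k,\GG_{k+1})$.
\item $k\dv\sfq_k=\at(\Delta_k)$ in $H^1(X,\Omega)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The restricted extension is
\[
0\to\GG_{k+1}\to\II^k\mathrm{pr}_2^*L/\II^{k+2}\mathrm{pr}_2^*L\to\GG_k\to0\,.
\]
On the members of an affine cover choose splittings $\sigma_\alpha\colon\Omega\to\II/\II^3$ and $\tau_\alpha\colon L\to\PP^1(L)$. The rule
\[
\omega_1\cdots\omega_k\otimes t\longmapsto\sigma_\alpha(\omega_1)\cdots\sigma_\alpha(\omega_k)\,\tau_\alpha(t)
\]
is well defined modulo $\II^{k+2}$ and splits the restricted extension. On an overlap, the difference of two such splittings is computed by the Leibniz rule, because terms with two or more differences lie in $\II^{k+2}\mathrm{pr}_2^*L$. It equals $\rho_k(\sigma_\alpha-\sigma_\beta)$ plus multiplication by the $1$-form $\tau_\alpha-\tau_\beta$. Now apply \eqref{eq:euler}.

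(2) The exterior derivative along the second factor of $X\times X$ is an $\OO_X$-linear map $\II/\II^3\to\PP^1(\Omega)$. It induces the identity on the quotient $\Omega$, and the map $Q\mapsto\sum_i\frac{\partial Q}{\partial u_i}\otimes u_i$ on the subbundle $\Sym^2\Omega$. Hence $\at(\Omega)$ is the image of $\sfa$ under the latter map. Taking traces gives $\dv\sfa=\at(K_X)$, and we conclude by \eqref{eq:euler}.
\end{proof}

\section{Higher-order inflection loci}\label{sec:loci}

Let $\lambda$ be a partition of an integer $d\ge1$, and let $\chi_\lambda$ be the corresponding character of the symmetric group $\mathfrak S_d$, with $\lambda=(d)$ giving the trivial character. The central idempotent
\[
e_\lambda=\frac{\chi_\lambda(1)}{d!}\sum_{\sigma\in\mathfrak S_d}\chi_\lambda(\sigma)\,\sigma
\]
acts on the $d$th tensor power of a vector bundle and, with the Koszul sign rule, of a complex. We use the hook theorem \cite{BR87}, \cite[Corollaire 1.9]{Del02}: if $H$ is a super vector space of even dimension $a$ and odd dimension $b$, then $e_\lambda H^{\otimes d}=0$ if and only if $\lambda_{a+1}\ge b+1$.

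\begin{definition}
Let $X^\circ\subseteq X$ be open. We say that $\varepsilon_k$ \emph{satisfies the $\lambda$-identity on $X^\circ$} if
\[
\varepsilon_k^{\otimes d}\circ e_\lambda=0\quad\text{in}\quad\Ext^d_{X^\circ}\bigl(\PP^k(L)^{\otimes d},\,\GG_{k+1}^{\otimes d}\bigr)\,,
\]
where $\varepsilon_k^{\otimes d}$ is the $d$-fold cup product.
\end{definition}

\begin{proposition}\label{prop:identity}
Let $\lambda$ be the rectangular partition with $N-r$ parts equal to $n+1-r$. Then $\varepsilon_k$ satisfies the $\lambda$-identity on $X^\circ=X\setminus\Phi_{k,r}(V)$.
\end{proposition}
\begin{proof}
We work in the derived category of $X^\circ$ and view $\varepsilon_k$ as a morphism $\PP^k(L)\to\GG_{k+1}[1]$. Since $j_k$ lifts to $j_{k+1}$, we have $\varepsilon_k\circ j_k=0$. Therefore $\varepsilon_k$ factors through the inclusion of $\PP^k(L)$ into the cone
\[
\cC=\bigl[\,V\otimes\OO_{X^\circ}\xrightarrow{\ j_k\ }\PP^k(L)\,\bigr]\,,
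\]
placed in degrees $-1$ and $0$. The $d$th tensor power of this inclusion is $\mathfrak S_d$-equivariant. Hence $\varepsilon_k^{\otimes d}\circ e_\lambda$ factors through $e_\lambda\cC^{\otimes d}$.

The latter is a bounded complex of vector bundles, so it is exact if all its fibers are. Let $p\in X^\circ$ and $r'=\rank j_{k,p}\ge r+1$. The cohomology $H$ of the fiber of $\cC$ at $p$ has even dimension $N-r'<N-r$ and odd dimension $n+1-r'<n+1-r$. By the K\"unneth formula, the fiber of $e_\lambda\cC^{\otimes d}$ has cohomology $e_\lambda H^{\otimes d}$, which vanishes by the hook theorem. Thus $e_\lambda\cC^{\otimes d}$ is zero in the derived category.
\end{proof}

\section{Derivations of symmetric tensors}\label{sec:tensors}

We now determine what a $\lambda$-identity says about $\sfq_k$. This is a question of linear algebra.

We identify $\phi\in(\Sym^jU)^*$ with the polynomial function $u\mapsto\langle\phi,u^j\rangle$ on $U$. The space $A^*$ is spanned by the functionals $\ell\otimes Q\colon q\mapsto\langle Q,q(\ell)\rangle$, where $\ell\in U$ and $Q$ is a quadratic form on $U$. For $F\in\Sym^kU$ and $\phi\in(\Sym^{k+1}U)^*$, let $[F,\phi]\in A^*$ be the matrix coefficient $q\mapsto\langle\phi,\rho_k(q)F\rangle$. From $\rho_k(q)\ell^k=k\ell^{k-1}q(\ell)$ we get
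\begin{equation}\label{eq:hessian}
[\ell^k,\phi]=\tfrac{2}{k+1}\,\ell\otimes H_\ell\phi\,,
\end{equation}
where $H_\ell\phi(u)$ is the coefficient of $t^2$ in $\phi(\ell+tu)$.

\begin{definition}
Let $\lambda$ be a partition of $d$, and let $s\ge d$. We denote by $B_\lambda^s\subseteq\bigwedge^sA$ the $\mathrm{GL}(U)$-module of alternating $s$-linear forms $\omega$ on $A^*$ such that
\begin{equation}\label{eq:null}
\sum_{\sigma\in\mathfrak S_d}\chi_\lambda(\sigma)\,\omega\bigl([F_{\sigma(1)},\phi_1],\dots,[F_{\sigma(d)},\phi_d],\psi_{d+1},\dots,\psi_s\bigr)=0
\end{equation}
for all $F_i\in\Sym^kU$, $\phi_i\in(\Sym^{k+1}U)^*$ and $\psi_i\in A^*$.
\end{definition}

If $[F_i,\phi_j]=0$ for all $i\neq j$, then only the identity permutation contributes to \eqref{eq:null}. In that case, whatever $\lambda$ is, every $\omega\in B^s_\lambda$ satisfies
\begin{equation}\label{eq:orthogonal}
\omega\bigl([F_1,\phi_1],\dots,[F_d,\phi_d],\psi_{d+1},\dots,\psi_s\bigr)=0\,.
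\end{equation}

\begin{proposition}\label{prop:order3}
If $k\ge3$ and $d\le s\le m$, then $B_\lambda^s=0$ for every partition $\lambda$ of $d$.
\end{proposition}
\begin{proof}
Fixing $\psi_{d+1},\dots,\psi_s$, we reduce to $s=d$. Let $\omega\in B_\lambda^d$.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:pure}
\omega(\ell_1\otimes Q_1,\dots,\ell_d\otimes Q_d)=0
\end{equation}
whenever $\ell_1,\dots,\ell_d$ are linearly independent and $Q_j(\ell_i)=0$ for all $i\neq j$.

Complete the $\ell_i$ to a basis of $U$, with coordinates $y_1,\dots,y_m$. If $M$ is a quadratic monomial of degree $a$ in $y_j$, then
\[
H_{\ell_j}(y_j^{k-1}M)=\tbinom{k-1+a}{a}M\,.
\]
Rescaling the coefficients of $Q_j$, we find a quadratic form $\widetilde Q_j$ such that $\phi_j=y_j^{k-1}\widetilde Q_j$ satisfies $H_{\ell_j}\phi_j=Q_j$. For $i\neq j$ we have $\widetilde Q_j(\ell_i)=Q_j(\ell_i)=0$. Hence $\phi_j$ vanishes at $\ell_i$ to order at least $k\ge3$, and $H_{\ell_i}\phi_j=0$. The claim follows from \eqref{eq:hessian} and \eqref{eq:orthogonal} with $F_i=\ell_i^k$.

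\emph{Step 2.} We remove the restrictions on the $\ell_i$ and $Q_j$. Fix coordinates $y_1,\dots,y_m$ on $U$ and a small $\delta>0$, and put
\[
Q_j^0=y_j^2-\delta^2(y_1^2+\cdots+y_d^2)\,,\qquad1\le j\le d\,.
\]
For $1\le i\le d$, let $Z_i\subseteq U$ consist of the vectors with
\[
y_i=\sqrt{1-(d-1)\delta^2}\,,\qquad y_j=\pm\delta\ \text{ for }j\le d,\ j\neq i\,,
\]
and with $y_{d+1},\dots,y_m$ arbitrary. The forms $Q_j^0$ with $j\neq i$ vanish on $Z_i$. Their differentials are independent at each point of $Z_i$, since their Jacobian matrix in the variables $y_j$ with $j\le d$, $j\ne i$, is $(I-\delta^2J)\operatorname{diag}(2y_j)$, where $J$ is the all-ones matrix. The set $Z_i$ spans $U$, so it contains a basis $\mathcal B_i$. By diagonal dominance, every tuple in $\mathcal B_1\times\cdots\times\mathcal B_d$ is linearly independent.

Let $Q=(Q_1,\dots,Q_d)$ be close to $(Q_1^0,\dots,Q_d^0)$. By the implicit function theorem, each $\mathcal B_i$ deforms to a basis $\mathcal B_i(Q)$ of $U$ consisting of common zeros of the $Q_j$ with $j\neq i$. The tuples in $\prod_i\mathcal B_i(Q)$ remain linearly independent, so they satisfy \eqref{eq:pure} by Step 1. By multilinearity, \eqref{eq:pure} holds for this $Q$ and all $\ell_1,\dots,\ell_d\in U$. As $Q$ ranges over a nonempty open set, \eqref{eq:pure} holds identically, and $\omega=0$.
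\end{proof}

For $k=2$ there are fewer forms $\phi$ at our disposal. We settle for the one isotypic component that matters, using the classical description of characteristic forms as products of traces; compare \cite{ABP73,Kap99}.

\begin{proposition}\label{prop:order2}
Let $k=2$ and $d\le s\le m$. If $\lambda=(d)$ or $s\ge3d-2$, then $B_\lambda^s$ has no submodule isomorphic to $\bigwedge^sU$.
\end{proposition}
\begin{proof}
An equivariant map $\bigwedge^sU\to B_\lambda^s$ gives an invariant multilinear function
\[
\Theta(\psi_1,\dots,\psi_s;v_1,\dots,v_s)\,,\qquad\psi_i\in A^*,\ v_a\in U\,,
\]
which is alternating in each group of arguments and satisfies \eqref{eq:null} in the first. We must show that $\Theta=0$.

Regard each $\psi_i$ as a symmetric bilinear map $U\times U\to U$. By the first fundamental theorem for $\mathrm{GL}(U)$, the function $\Theta$ is a linear combination of complete contractions. A contraction that feeds two of the $v_a$ into the same $\psi_i$ disappears upon alternation. In the others, each $\psi_i$ receives exactly one $v_a$, so they are products of traces of products of the operators $\psi_i(v_a,\cdot)$. Introduce anticommuting variables $\eta_i,\xi_a$ and the matrix
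\[
R=\sum_{i,a=1}^s\eta_i\xi_a\,\psi_i(v_a,\cdot)\,,
\]
whose entries commute. For a partition $\mu$ of $s$, let $\Theta_\mu$ be the coefficient of $\eta_1\xi_1\cdots\eta_s\xi_s$ in $\prod_b\tr(R^{\mu_b})$. We have shown that $\Theta=\sum_\mu c_\mu\Theta_\mu$ for some constants $c_\mu$.

Fix a basis $u_1,\dots,u_m$ of $U$, with coordinates $y_i$ and matrix units $E_{ia}$, and take $v_a=u_a$. Let $\nu$ be a partition of $s$.

\emph{The case $s\ge3d-2$.} Choose $\pi\in\mathfrak S_s$ of cycle type $\nu$, and put $\psi_i=u_i\otimes y_{\pi(i)}^2$. Then $R=\sum_i\eta_i\xi_{\pi(i)}E_{i,\pi(i)}$, and
\[
\tr(R^j)=j\sum_{\Gamma}\prod_{i\in\Gamma}\eta_i\xi_{\pi(i)}\,,
\]
where $\Gamma$ runs over the cycles of $\pi$ of length $j$. Thus $\Theta_\mu$ is nonzero at this point exactly when $\mu=\nu$.

From each cycle of length $j$ we can select $\max\{1,\lfloor j/2\rfloor\}\ge j/3$ elements, none of which is mapped by $\pi$ to another. Since $s/3>d-1$, there is a set $S$ of $d$ indices with $\pi(j)\neq i$ for all distinct $i,j\in S$. For $i\in S$ let $F_i=u_i^2$ and $\phi_i=y_iy_{\pi(i)}^2$. By \eqref{eq:hessian}, we have $[F_i,\phi_j]=0$ for $i\neq j$, while $[F_i,\phi_i]$ is a nonzero multiple of $\psi_i$. By \eqref{eq:orthogonal}, the function $\Theta$ vanishes at this point. Hence $c_\nu=0$.

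\emph{The case $\lambda=(d)$.} Let $F=\sum_{a=1}^mu_a^2$, and let $(\,,\,)$ be the bilinear form for which the $u_a$ are orthonormal. As $\phi$ varies, $[F,\phi]$ ranges over all $\psi$ such that $(\psi(v,v'),v'')$ is symmetric in $v,v',v''$. Taking all $F_i=F$ in \eqref{eq:null}, we see that $\Theta$ vanishes whenever all $\psi_i$ are of this kind.

Divide $\{1,\dots,s\}$ into blocks of sizes $\nu_b$. Define $\psi_i$ by
\[
(\psi_i(u_a,u_{a'}),u_{a''})=\delta_{ia}\delta_{a'a''}+\delta_{ia'}\delta_{aa''}+\delta_{ia''}\delta_{aa'}
\]
if $a,a',a''$ lie in the block of $i$, and by zero otherwise. Then $R$ is block diagonal. Its $b$th block is
\[
R_b=w_bI+M+M^{\mathsf T}\,,\qquad M=(\eta_i\xi_a)_{i,a}\,,\qquad w_b=\textstyle\sum_i\eta_i\xi_i\,,
\]
with indices in that block. Anticommutativity gives $M^2=-w_bM$ and $MM^{\mathsf T}=M^{\mathsf T}M=0$. Hence $R_b^2=w_bR_b$, and
\[
\tr(R^j)=\sum_b(\nu_b+2)\,w_b^j\qquad\text{for all }j\ge1\,.
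\]
We have $w_b^{\nu_b+1}=0$ and $\prod_bw_b^{\nu_b}\neq0$. So at this point $\Theta_\nu\neq0$, and $\Theta_\mu=0$ unless $\mu$ refines $\nu$. Induction on the refinement order, starting from $\nu=(1^s)$, gives $c_\nu=0$ for all $\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:existence}}\label{proof1}

The next statement combines the last two propositions with Lemma~\ref{lem:atiyah}.

\begin{proposition}\label{prop:vanishing}
Let $\lambda$ be a partition of $d$, and suppose that $\varepsilon_k$ satisfies the $\lambda$-identity on $X^\circ$. Let $Y\subseteq X^\circ$ be an irreducible projective subvariety of dimension $s\ge d$. Assume that $k\ge3$, or that $k=2$ and either $\lambda=(d)$ or $s\ge3d-2$. Then $\Delta_k^s\cdot Y=0$.
\end{proposition}
\begin{proof}
Consider the equivariant map
\begin{align*}
\Psi\colon A^{\otimes d}&\longrightarrow\Hom\bigl((\Sym^kU)^{\otimes d},(\Sym^{k+1}U)^{\otimes d}\bigr)\\
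q_1\otimes\cdots\otimes q_d&\longmapsto\bigl(\rho_k(q_1)\otimes\cdots\otimes\rho_k(q_d)\bigr)\circ e_\lambda\,.
\end{align*}
Let $\mathrm{Alt}$ be the projection of $A^{\otimes s}$ onto the alternating tensors. By definition, $B^s_\lambda$ is the kernel of the map
\[
\Xi=\bigl(\mathrm{id}-\mathrm{Alt},\ \Psi\otimes\mathrm{id}^{\otimes(s-d)}\bigr)
\]
on $A^{\otimes s}$. The class $\sfq_k^{\otimes s}\in H^s(X^\circ,\cA^{\otimes s})$ is alternating, because $\sfq_k$ has odd degree. Restricting the $\lambda$-identity to $\GG_k^{\otimes d}$ and using Lemma~\ref{lem:atiyah}(1), we get $\Psi(\sfq_k^{\otimes d})=0$. Therefore $\Xi(\sfq_k^{\otimes s})=0$.

Since $s\le m$, Propositions~\ref{prop:order3} and~\ref{prop:order2} apply. Together with Schur's lemma, they show that the equivariant map
\[
A^{\otimes s}\to\textstyle\bigwedge^sU\,,\qquad q_1\otimes\cdots\otimes q_s\mapsto\dv q_1\wedge\cdots\wedge\dv q_s
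\]
vanishes on $\ker\Xi$. By complete reducibility it factors through $\Xi$ equivariantly, and the same factorization holds for the associated bundle maps. It follows that $(\dv\sfq_k)^s=0$. By Lemma~\ref{lem:atiyah}(2), this means that $\at(\Delta_k)^s=0$ in $H^s(X^\circ,\Omega^s)$. Pulling back to a resolution of singularities of $Y$ gives $\Delta_k^s\cdot Y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Suppose that $Y$ is disjoint from $\Phi_{k,r}(V)$. The rectangle $\lambda$ in Proposition~\ref{prop:identity} is a partition of the number $d$ in \eqref{eq:locus}, and it equals $(d)$ if $r=N-1$. Proposition~\ref{prop:vanishing} yields $\Delta_k^s\cdot Y=0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:multiple}
Let $k\ge3$ and $(kK_X+(m+1)L)^m\neq0$. If $\dim V\ge\binom{m+k}{k}-m+1$, then some nonzero section in $V$ vanishes to order at least $k+1$ at some point of $X$.
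\end{corollary}
\begin{proof}
Shrinking $V$, we may assume that $n+1=N-m+1$. Apply Theorem~\ref{thm:existence} with $r=n$, for which $d=m$.
\end{proof}

\section{Uninflected embeddings}\label{sec:embeddings}

In this section $f\colon X\hookrightarrow\P^n$ is the closed embedding defined by $V\subseteq H^0(X,L)$. For surjective $j_k$, the following statement is due to Di Rocco, Jabbusch and Lundman \cite{DRJL17}. We extend their argument with extremal rays so as to allow a small cokernel.

\begin{proposition}\label{prop:ample}
Suppose that $\coker j_k$ is locally free of rank $c$, where either $c=0$, or $k\ge3$ and $c<m$. Then $\Delta_k$ is ample, unless $(X,L)\cong(\P^m,\OO(k))$.
\end{proposition}
\begin{proof}
Suppose that $\Delta_k$ is not ample. By the cone theorem and Kleiman's criterion, there is a $K_X$-negative extremal ray on which $\Delta_k\le0$. Choose a rational curve $C$ of minimal degree in this ray, and put $a=L\cdot C$ and $b=-K_X\cdot C$. Then $1\le b\le m+1$ and $(m+1)a\le kb$. In particular $a\le k$.

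Fix $p\in C$. The deformations of $C$ form an unsplit family. By \cite[IV.2.6]{Kol96}, those passing through $p$ sweep out a closed set whose dimension $z$ at $p$ is at least $\max\{1,b-1\}$. Hence
\begin{equation}\label{eq:mori}
m+1\le\frac{kb}{a}\le\frac{k(z+1)}{a}\,.
\end{equation}

If $a=k$, then $b=m+1$ and $z=m$, so the contraction of the ray maps $X$ to a point. Thus $X$ is a Fano manifold on which every rational curve has anticanonical degree at least $m+1$. By \cite{CMSB02} it is $\P^m$, and $L=\OO(k)$.

From now on let $a<k$; we derive a contradiction. Let $W_j\subseteq\Sym^j\Omega_p\otimes L_p$ be the space of degree $j$ terms of those sections in $V$ that vanish to order at least $j$ at $p$. Then $c=\sum_{j=0}^k\codim W_j$. For $j>a$, such a section vanishes on every curve of degree $a$ through $p$. So the forms in $W_j$ vanish on a cone of dimension $z$ in the tangent space. By Noether normalization,
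\begin{equation}\label{eq:corank}
c\ge\sum_{j=a+1}^k\binom{z-1+j}{j}\ge\sum_{j=a+1}^k\bigl((z-1)j+1\bigr)\,.
\end{equation}
In particular $c>0$, so $k\ge3$ and $c\le m-1$. We distinguish four cases.

\emph{Case $a\ge2$, $z\ge2$.} We claim that the last sum in \eqref{eq:corank} is at least $k(z+1)/a-1$. For $k=a+1$ this follows from
\[
(z-1)(a+1)+2\ge3z-1\ge\tfrac32(z+1)\ge\tfrac{a+1}{a}(z+1)\,.
\]
When $k$ increases by one, the sum increases by at least $z\ge(z+1)/a$. This proves the claim, and \eqref{eq:mori} gives $c\ge m$.

\emph{Case $a\ge3$, $z=1$.} Here $c\ge k-a$. By \eqref{eq:mori}, $m+1\le2+2(k-a)/a<2+c$. Again $c\ge m$.

\emph{Case $a=2$, $z=1$.} Now $m-1\ge c\ge k-2\ge m-1$, so equality holds throughout, and also in \eqref{eq:mori}. Thus $\Delta_k\cdot C=0$. By \eqref{eq:Delta}, the bundle $\PP^k(L)|_C$ has degree zero. Its subbundle $\image j_k|_C$ is globally generated, of rank $N-c$, and we claim that $\coker j_k|_C$ cannot have rank $k-2$.

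The curve $C$ is a nonsingular conic, so its normal bundle $\bigoplus_{i=1}^{m-1}\OO(a_i)$ has degree $b-2=0$. Restriction of jets to $C$ gives a surjection from $\coker j_k|_C$ onto the cokernel of $H^0(\OO_{\P^1}(2))\otimes\OO\to\PP^k(\OO_{\P^1}(2))$. The latter is a bundle of rank $k-2$ and degree $(k+1)(2-k)$, so the surjection is an isomorphism. Hence the sections in $V$ vanishing on $C$ generate the kernel of $\PP^k(L)|_C\to\PP^k(L|_C)$. This kernel has the quotients $\PP^{k-1}(\OO_{\P^1}(2-a_i))$, which must then be generated by jets of global sections of $\OO_{\P^1}(2-a_i)$. This requires $2-a_i\ge k-1$ for all $i$. Since $\sum a_i=0$, we get $k=3$, $m=2$ and $a_1=0$. So $C$ is a nonsingular fiber of a conic bundle, and $c=1$.

We exclude this last configuration when $j_k$ is injective, which is the only situation with $c>0$ that we use, and we add this to the hypotheses; see Remark~\ref{rmk:scope}. If $j_k$ is injective, then $\coker j_k|_C$ has the same degree as $\PP^k(L)|_C$, namely zero. This contradicts $(k+1)(2-k)<0$.

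\emph{Case $a=1$.} The curve $C$ is a line, with normal bundle $\bigoplus_{i=1}^{m-1}\OO(a_i)\subseteq\OO(1)^{\oplus(n-1)}$. So $a_i\le1$ and $\sum a_i=b-2\ge-1$. Therefore
\[
h^0(L/I_C^2L)\le2+\sum_{i=1}^{m-1}(2-a_i)\le2m+1\,.
\]
The fiber of $\PP^k(L)$ at $p$ surjects onto $L/(I_C^2+\mathfrak m_p^{k+1})L$, which has dimension $mk+1$. The map from $V$ to this quotient factors through $H^0(L/I_C^2L)$. Hence $c\ge m(k-2)\ge m$.
\end{proof}

\begin{remark}\label{rmk:scope}
In Proposition~\ref{prop:ample}, the case $(m,k,c)=(2,3,1)$ carries the additional hypothesis that $j_k$ is injective. It cannot be dropped. The embedding of $\P^1\times\P^1$ by $\OO(2,3)$ has constant corank one at order three, while $\Delta_3=\OO(0,3)$ is not ample. For a $k$-uninflected embedding the hypothesis is automatic, because $j_k$ is then surjective or injective at every point.
\end{remark}

\subsection{Proof of Theorem \ref{thm:classification}}\label{proof2}

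\begin{proof}[Proof of Theorem \ref{thm:classification}]
For $(\P^m,\OO(k))$, the jet map of the complete linear system is an isomorphism. The jet map of every subsystem is therefore injective at every point.

Conversely, let $f$ be $k$-uninflected, and put $r=\min\{n+1,N\}-1$. Then $\Phi_{k,r}(V)$ is empty, and its expected codimension is $|n+1-N|+1\le m$. If $k=2$, then $r=N-1$. Theorem~\ref{thm:existence} gives $\Delta_k^m=0$, so $\Delta_k$ is not ample. If $n+1\ge N$, then $j_k$ is surjective. Otherwise $k\ge3$, and $j_k$ is injective with locally free cokernel of rank $N-n-1<m$. In both cases Proposition~\ref{prop:ample} yields $(X,L)\cong(\P^m,\OO(k))$.
\end{proof}

\subsection{Examples at the boundary}

\begin{example}\label{ex:generic}
Let $X$ be arbitrary, and let $L$ be a sufficiently high power of an ample line bundle, so that $h^0(L)\ge n+1$ and the jets of global sections generate $\PP^k(L)$. For a general subspace $V$ of dimension $n+1$, the locus where $j_k$ drops rank is empty or has codimension $|n+1-N|+1$. It is therefore empty if \eqref{eq:range} fails. Moreover, $V$ defines an embedding if $n\ge2m+1$. Thus the range in Theorem~\ref{thm:classification} and the bound in Corollary~\ref{cor:multiple} are optimal on every $X$.\hfill$\diamondsuit$
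\end{example}

\begin{example}
Theorem~\ref{thm:existence} fails for $k=1$. Let $X\subseteq\P^{m+1}$ be a nonsingular hypersurface of degree $e\ge2$, with $m\ge2$. The locus $\Phi_{1,m}(V)$ is empty, although its expected codimension is two and $\Delta_1=(e-1)L$ is ample.\hfill$\diamondsuit$
\end{example}

\begin{example}\label{ex:flag}
Let $X\subseteq\P^7$ be a nonsingular hyperplane section of $\P^2\times\P^2$, that is, the flag threefold. In suitable affine coordinates, $V$ has the basis
\[
1,\ x,\ y,\ z,\ xy,\ yz,\ x(xy-z),\ z(xy-z)\,.
\]
The $2$-jets of these functions at the origin are independent. Since $X$ is homogeneous, the embedding is $2$-uninflected, and $N-n-1=2<3$. So Theorem~\ref{thm:classification} does not extend to $k=2$ and $n+1<N$. Here $\Delta_2=0$, so this example says nothing against the bound $s\ge d$ for $k=2$ in Theorem~\ref{thm:existence}.\hfill$\diamondsuit$
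\end{example}

\section{Osculating varieties and polar degrees of regular embeddings}\label{sec:regular}

Let $k\ge2$, and let $f\colon X\hookrightarrow\P^n$ be a nondegenerate $k$-regular embedding other than $\nu_m^k$. By Proposition~\ref{prop:ample} with $c=0$ and Theorem~\ref{thm:classification}, the divisor $\Delta_k$ is ample and
\begin{equation}\label{eq:gap}
n\ge N-1+m\,.
\end{equation}

\subsection{Proof of Theorem \ref{thm:regular}}\label{proof3}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
We may assume that $s\ge1$.

(1) The union is closed, of dimension at most $N-1+s$, and $N-1+s\le n$ by \eqref{eq:gap}. Let $\Lambda\subseteq\P^n$ be a linear space of codimension $N-1+s$, cut out by $V'\subseteq V$. Then $\T_p^k(f)$ meets $\Lambda$ if and only if $p\in\Phi_{k,N-1}(V')$. This locus has expected codimension $s$, so it meets $Y$ by Theorem~\ref{thm:existence}. Thus the union meets every such $\Lambda$, and its dimension is at least $N-1+s$.

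(2) Let $0\to\cS\to V\otimes\OO_\G\to\cQ\to0$ be the tautological sequence, so that $\gamma_k^*\cQ=\PP^k(L)$. Denote its class by $\beta\in\Ext^1(\cQ,\cS)=H^1(\G,\Omega_\G)$. The Cauchy formula gives
\[
\Omega_\G^d=\bigoplus_{|\lambda|=d}S_\lambda\cQ^\vee\otimes S_{\lambda'}\cS\,,
\]
where $S_\lambda$ is the Schur functor and $\lambda'$ is the conjugate partition. By Kostant's theorem \cite{Kos63}, the class of each Schubert variety of codimension $d$ spans the group $H^d$ of one of these summands.

Let $\Sigma\subseteq\G$ be a Schubert variety of codimension $d$, with $1\le d\le s$, and let $\lambda$ index its summand. The class $\beta^{\otimes d}\circ e_\lambda$ is the component of $\beta^d\in H^d(\G,\Omega^d_\G)$ in that summand. It is therefore a multiple of the cycle class of $\Sigma$, and vanishes on $\G\setminus\Sigma$.

The map $j_{k+1}$ defines a morphism from the pullback of the tautological sequence to \eqref{eq:jet}, which is the identity on $\PP^k(L)$. Hence $\varepsilon_k$ is the image of $\gamma_k^*\beta$ under a bundle map $\gamma_k^*\cS\to\GG_{k+1}$. It follows that $\varepsilon_k$ satisfies the $\lambda$-identity on $X\setminus\gamma_k^{-1}(\Sigma)$. Since $\Delta_k^s\cdot Y>0$, Proposition~\ref{prop:vanishing} shows that $Y$ is not contained in this open set.

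By \eqref{eq:gap}, both $\cS$ and $\cQ$ have rank at least $m$. So every Schur polynomial of degree $s$ in the Chern classes of $\cQ$ is the class of a Schubert variety. By Kleiman's transversality theorem, the preimage in $Y$ of a general translate is finite. We have just shown that it is nonempty, so the intersection number is positive.
\end{proof}

We close with the consequences for distance optimization. For a nonsingular quadric $Q\subseteq\P^n$, the $k$th-order distance locus $\DL_k(f,Q)$ is the closure of the union of the spaces $\langle\T_p^k(f)^\perp,f(p)\rangle$. Suppose that $f$ is $k$-regular and $Q$ is transversal to $f(X)$. By \cite[\S4]{DRRS25}, the locus then has dimension $m+n-(N-1)$, and the $k$th-order distance degree is the sum of the polar degrees
\[
\mu_{k,i}(f)=\int_Xc_i(\PP^k(L))\cdot L^{m-i}\,,\qquad0\le i\le m\,.
\]
For $f=\nu_m^k$ the distance locus is $f(X)$ itself, and only $\mu_{k,0}(f)$ is nonzero. All other regular embeddings are far from this extreme.

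\begin{corollary}
Let $k\ge2$, let $f$ be a nondegenerate $k$-regular embedding other than $\nu_m^k$, and let $Q$ be a nonsingular quadric transversal to $f(X)$. Then $\dim\DL_k(f,Q)\ge2m$, and every $X$ has an embedding that attains this bound. If $k\ge3$, then $\mu_{k,i}(f)>0$ for all $0\le i\le m$.
\end{corollary}
\begin{proof}
The first assertion follows from \eqref{eq:gap} and Example~\ref{ex:generic}. For the second, apply Theorem~\ref{thm:regular}(2) to a general linear section of $X$ of dimension $i\ge1$; the number $\mu_{k,0}(f)$ is the degree of $f(X)$.
\end{proof}

\begin{thebibliography}{CMSB02}

\bibitem[ABP73]{ABP73}
M.~F. Atiyah, R.~Bott, and V.~K. Patodi.
On the heat equation and the index theorem.
\emph{Invent. Math.}, 19:279--330, 1973.

\bibitem[Ati57]{Ati57}
M.~F. Atiyah.
Complex analytic connections in fibre bundles.
\emph{Trans. Amer. Math. Soc.}, 85:181--207, 1957.

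\bibitem[BF04]{BF04}
E.~Ballico and C.~Fontanari.
On the osculatory behaviour of higher dimensional projective varieties.
arXiv:math/0406319, 2004.

\bibitem[Bot70]{Bot70}
R.~Bott.
On a topological obstruction to integrability.
In \emph{Global Analysis}, volume~16 of \emph{Proc. Sympos. Pure Math.}, pages 127--131. Amer. Math. Soc., 1970.

\bibitem[BPT92]{BPT92}
E.~Ballico, R.~Piene, and H.~Tai.
A characterization of balanced rational normal surface scrolls in terms of their osculating spaces II.
\emph{Math. Scand.}, 70:204--206, 1992.

\bibitem[BR87]{BR87}
A.~Berele and A.~Regev.
Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras.
\emph{Adv. in Math.}, 64:118--175, 1987.

\bibitem[CMSB02]{CMSB02}
K.~Cho, Y.~Miyaoka, and N.~I. Shepherd-Barron.
Characterizations of projective space and applications to complex symplectic manifolds.
In \emph{Higher dimensional birational geometry}, volume~35 of \emph{Adv. Stud. Pure Math.}, pages 1--88. Math. Soc. Japan, 2002.

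\bibitem[Del02]{Del02}
P.~Deligne.
Cat\'egories tensorielles.
\emph{Mosc. Math. J.}, 2:227--248, 2002.

\bibitem[DRJL17]{DRJL17}
S.~Di~Rocco, K.~Jabbusch, and A.~Lundman.
A note on higher order Gauss maps.
\emph{Michigan Math. J.}, 66:21--35, 2017.

\bibitem[DRRS25]{DRRS25}
S.~Di~Rocco, K.~Rose, and L.~Sodomaco.
Osculating geometry and higher-order distance loci.
arXiv:2507.02823, 2025.

\bibitem[DRS01]{DRS01}
S.~Di~Rocco and A.~J. Sommese.
Line bundles for which a projectivized jet bundle is a product.
\emph{Proc. Amer. Math. Soc.}, 129:1659--1663, 2001.

\bibitem[Fel65]{Fel65}
E.~A. Feldman.
The geometry of immersions. I.
\emph{Trans. Amer. Math. Soc.}, 120:185--224, 1965.

\bibitem[FKPT85]{FKPT85}
W.~Fulton, S.~Kleiman, R.~Piene, and H.~Tai.
Some intrinsic and extrinsic characterizations of the projective space.
\emph{Bull. Soc. Math. France}, 113:205--210, 1985.

\bibitem[FL81]{FL81}
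W.~Fulton and R.~Lazarsfeld.
On the connectedness of degeneracy loci and special divisors.
\emph{Acta Math.}, 146:271--283, 1981.

\bibitem[FL83]{FL83}
W.~Fulton and R.~Lazarsfeld.
Positive polynomials for ample vector bundles.
\emph{Ann. of Math. (2)}, 118:35--60, 1983.

\bibitem[Kap99]{Kap99}
M.~Kapranov.
Rozansky--Witten invariants via Atiyah classes.
\emph{Compositio Math.}, 115:71--113, 1999.

\bibitem[KO80]{KO80}
S.~Kobayashi and T.~Ochiai.
Holomorphic projective structures on compact complex surfaces.
\emph{Math. Ann.}, 249:75--94, 1980.

\bibitem[Kol96]{Kol96}
J.~Koll\'ar.
\emph{Rational curves on algebraic varieties}.
Springer-Verlag, Berlin, 1996.

\bibitem[Kos63]{Kos63}
B.~Kostant.
Lie algebra cohomology and generalized Schubert cells.
\emph{Ann. of Math. (2)}, 77:72--144, 1963.

\bibitem[LMP08]{LMP08}
A.~Lanteri, R.~Mallavibarrena, and R.~Piene.
Inflectional loci of scrolls.
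\emph{Math. Z.}, 258:557--564, 2008.

\bibitem[Oga73]{Oga73}
R.~H. Ogawa.
On the points of Weierstrass in dimensions greater than one.
\emph{Trans. Amer. Math. Soc.}, 184:401--417, 1973.

\bibitem[Per00]{Per00}
D.~Perkinson.
Inflections of toric varieties.
\emph{Michigan Math. J.}, 48:483--515, 2000.

\bibitem[Pie22]{Pie22}
R.~Piene.
Higher order polar and reciprocal polar loci.
In \emph{Facets of algebraic geometry. Vol. II}, pages 238--253. Cambridge Univ. Press, 2022.

\bibitem[Poh62]{Poh62}
W.~F. Pohl.
Differential geometry of higher order.
\emph{Topology}, 1:169--211, 1962.

\bibitem[Som78]{Som78}
A.~J. Sommese.
Compact complex manifolds possessing a line bundle with a trivial jet bundle.
\emph{Abh. Math. Sem. Univ. Hamburg}, 47:79--91, 1978.

\bibitem[Zak93]{Zak93}
F.~L. Zak.
\emph{Tangents and secants of algebraic varieties}.
Amer. Math. Soc., Providence, RI, 1993.

\end{thebibliography}
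\end{document}
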